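# A cobordism proof of the geometric formula for $K$-types of tempered representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hochs, Song and Yu proved that the multiplicity of a $K$-type in a standard representation of a real reductive group $G$ is, up to an explicit sign, the index of a $\mathrm{Spin}^c$ Dirac operator on a reduced space of $G/H$. We give a short proof. We deform the moment map to an explicit quadratic one, whose reduced spaces are unions of finite quotients of products of a flag manifold and a toric orbifold. The indices of these pieces are the terms of a form of Blattner's formula. Regular and singular parameters are treated together.

## 1. Introduction

Let $\pi$ be a standard representation, for example a tempered one, attached to a Cartan subgroup $H$ of $G$. Let $\delta$ be a $K$-type with highest weight $\eta$. With the notation of §2, the main theorem of Hochs, Song and Yu [HSY, Theorems 1.1 and 2.7] is
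$$
[\pi|_K:\delta]=(-1)^{q}\operatorname{index}\big((G/H)_{\eta+\rho}\big).\tag{1}
$$

**Previous proofs.**

- Paradan [P1] proved (1) for the discrete series, using Blattner's formula and transversally elliptic symbols.
- Duflo and Vergne [DV] treated regular parameters, using the character formulas of Rossmann and Bouaziz and the Dahmen–Micchelli deconvolution of box splines.
- The only proof I know that also covers singular parameters is that of [HSY]. It first uses Blattner's formula to realise $\pi|_K$ as the index of a deformed Dirac operator on the noncompact manifold $G/H$ [HSY1], in the sense of Braverman [Br]. It then applies the noncompact $\mathrm{Spin}^c$ "quantisation commutes with reduction" theorem [HS], which rests on the compact one [PV].

**What is new.** The contribution is a direct proof of (1) for all standard representations. It uses no realisation of $\pi|_K$, no index theory on noncompact manifolds, no localisation formula, and no "quantisation commutes with reduction" theorem. From the papers above it takes only definitions. Beyond basic structure theory and complex geometry, the inputs are:

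- Blattner's formula (stated in §5), which the proof in [HSY] also needs;
- the Weyl character formula and the Borel–Weil–Bott theorem;
- cobordism invariance of the index on compact $\mathrm{Spin}^c$ orbifolds ([Kaw]; [GGK2, Appendix J]).

The main idea is the model moment map (5). Section 3 deforms the given moment map to the model. Section 4 computes the model's reduced indices, and §5 recognises the answer.

The extension to smaller compact subgroups is deduced from (1) in [HSY, Corollary 2.8] by quoting [P2]. That deduction is unchanged, and I do not discuss it.

**Credit.** Cobording reduced spaces to toric orbifolds is an idea of Ginzburg, Guillemin and Karshon [GGK1, Kar]. Lemma 3 adapts the polarisation technique of [Kar, HK]. Meinrenken and Woodward [MW] decomposed the reductions of spaces induced from a maximal torus over the Weyl group. Linearisations of $G/H$ also appear in [P1, HSY1]. Lemma 4 is a form of Demazure's vanishing theorem [CLS, Chapter 9], and we include its proof.

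## 2. The statement

### Representations

Let $G$ be a connected linear real reductive group with compact centre. Let $K$ be a maximal compact subgroup, $\theta$ the Cartan involution, and $\mathfrak g=\mathfrak k\oplus\mathfrak s$ the Cartan decomposition. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form $B$ that is minus the Killing form on $[\mathfrak g,\mathfrak g]$ and positive on the centre. Then $\langle x,y\rangle=B(x,\theta y)$ is an inner product.

A subspace used as a subscript denotes orthogonal projection, and $gx$ means $\mathrm{Ad}(g)x$. Weights are real: $e^z$ acts on $\mathbb C_\kappa$ by $e^{i\langle\kappa,z\rangle}$.

Let $H=DA$ be a $\theta$-stable Cartan subgroup, with $D=H\cap K$, and let $MAN$ be an associated cuspidal parabolic subgroup. The group $D$ is compact and abelian. It equals $D_0Z_M$, where $D_0$ is its identity component and $Z_M$ is the centre of $M$. Write $\mathfrak m=\mathfrak k_M\oplus\mathfrak s_M$ and $q=\frac12\dim\mathfrak s_M$.

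Fix a positive system $R_M^+$ for $(\mathfrak m,\mathfrak d)$, with compact and noncompact half sums $\rho_c$ and $\rho_n$. Fix a dominant, possibly singular, $\lambda\in\mathfrak d$ and a character $\sigma$ of $D$ of weight $\lambda-\rho_c-\rho_n$. Let $\pi_0$ be the discrete series or limit of discrete series representation of the identity component $M_0$ with data $(\lambda,R_M^+)$; it may be zero. The standard representations are
$$
\pi=\mathrm{Ind}_{MAN}^G\Big(\mathrm{Ind}_{M_0Z_M}^M(\pi_0\boxtimes\sigma|_{Z_M})\otimes e^\nu\otimes1\Big),\qquad \nu\in\mathfrak a_{\mathbb C}^* .
$$
They include all irreducible tempered representations [KZ].

### Reduced indices

Put $X=G/H$ and $o=eH$. Define a complex structure $J$ on
$$
\mathsf T_oX=\mathfrak m/\mathfrak d\oplus\mathfrak n\oplus\theta\mathfrak n
$$
as follows: it has weights $R_M^+$ on $\mathfrak m/\mathfrak d$, it equals $\theta$ on $\mathfrak n$, and it equals $-\theta$ on $\theta\mathfrak n$. Let $\mathcal S$ be the graded $K$-equivariant spinor bundle on $X$ with fibre $\mathcal S_o=\Lambda_J\mathsf T_oX\otimes\sigma$. Since $X$ retracts equivariantly onto $K/D$ (see §3), this fibre determines $\mathcal S$. It is therefore the bundle used in [HSY].

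A *moment map* is a map $\Phi:X\to\mathfrak k$ obtained from an invariant Hermitian connection on the determinant line bundle of $\mathcal S$ by
$$
2i\langle\Phi,z\rangle=\mathcal L_z-\nabla_{z^X}.
$$
Here $z^X(x)=-z\cdot x$, and $z\cdot x=\frac d{dt}\big|_0e^{tz}x$.

Fix a maximal torus $T\subset K$ and an open chamber $C\subset\mathfrak t$, with half sum of positive roots $\rho$. Let $\delta\in\hat K$ have highest weight $\eta$, and put $\mu=\eta+\rho$.

Suppose that $\Phi$ is proper and $\gamma\in C$ is a regular value. Then $T$ acts on $Z=\Phi^{-1}(\gamma)$ with finite stabilisers. Omitting pullbacks from the notation, we have
$$
\mathsf TX|_Z\cong\mathsf T(Z/T)\oplus\mathfrak k/\mathfrak t\oplus\mathfrak t_{\mathbb C}.\tag{2}
$$
The summands $\mathfrak k/\mathfrak t$ and $\mathfrak t$ are the orbit directions $z\cdot x$. The summand $i\mathfrak t$ consists of normal directions, identified with $\mathfrak t$ by $d\Phi$; this is the orientation convention of [P2, §4.4]. The complex structure on $\mathfrak k/\mathfrak t$ has the positive roots as weights. The equation
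$$
\mathcal S|_Z=\mathcal S_{\rm red}\otimes\Lambda(\mathfrak k/\mathfrak t)\otimes\Lambda\mathfrak t_{\mathbb C}\otimes\mathbb C_\eta\tag{3}
$$
defines a spinor bundle $\mathcal S_{\rm red}$ on the compact orbifold $Z/T$. Denote the index of its Dirac operator by $Q_\eta(\Phi,\gamma)$. By definition [PV, §5; HSY, §2.1],
$$
\operatorname{index}(X_\mu)=Q_\eta(\Phi,\gamma)\quad\text{for a regular value }\gamma\text{ close to }\mu .
$$

The definition has one modification. If $\mathfrak t$ has generic stabiliser $\mathfrak t'\neq0$ on a component of $\Phi^{-1}(C)$, one replaces $\mathfrak t_{\mathbb C}$ by $(\mathfrak t/\mathfrak t')_{\mathbb C}$. One then takes regular values within the translate of $\mathfrak t'^\perp$ containing the image of that component. This occurs only when $G$ has compact factors.

### The theorem

An equivariant map $\psi:X\to\mathfrak k$ is *taming* if the vector field $v^\psi(x)=\psi(x)\cdot x$ has compact zero set. Two taming maps are *homotopic* if they are joined by a taming map on $X\times[0,1]$. We say that a taming map $\psi$ *polarises* $\Phi$ if
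$$
\langle\Phi,\psi\rangle/|\psi|\to+\infty\quad\text{at infinity in }X.
$$
In that case $\Phi$ is proper. A proper taming moment map polarises itself.

Fix $\zeta\in\mathfrak a$ with $\operatorname{ad}\zeta$ positive on $\mathfrak n$. For $\xi\in\mathfrak d$ put
$$
p_\xi(gH)=\big(g(\xi+\zeta)\big)_{\mathfrak k}.
$$

**Theorem.** *Let $\xi\in\mathfrak d$ be strictly $R_M^+$-dominant. Let $\Phi$ be a moment map polarised by a taming map homotopic to $p_\xi$. Then, for every $\delta\in\hat K$,*
$$
[\pi|_K:\delta]=(-1)^q\operatorname{index}(X_\mu).
$$

We check that this covers the moment maps of [HSY], using Lemmas 1 and 2 below. Their shift $\rho^{G,M}$ is zero: it is half the trace of $\mathfrak d$ on $\mathfrak n_{\mathbb C}$, which is both real and imaginary.

*Regular $\lambda$.* They use $\Phi=p_\lambda$, which is a taming moment map. It is proper because the regular semisimple orbit $G(\lambda+\zeta)\cong X$ is closed and $|f_{\mathfrak k}|^2-|f_{\mathfrak s}|^2$ is constant on it. Take $\xi=\lambda$.

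*Singular $\lambda$.* They use $\Phi^\tau=p_\lambda+\tau\Theta_{p_\xi}$, where $\tau\ge0$ is a sufficiently large invariant function. Here $\Theta_\psi$ is defined, using an invariant metric, by
$$
\langle\Theta_\psi(x),z\rangle=(v^\psi(x),z\cdot x).
$$
Since $\langle\Theta_\psi,\psi\rangle=|v^\psi|^2$, the map $p_\xi$ polarises $\Phi^\tau$ for all large $\tau$. The theorem also applies to every $\tau$ for which $\Phi^\tau$ is proper, taming and homotopic to $p_\xi$, which is what [HSY] require.

**Until §6 we assume that $G$ has no compact factors**, meaning that no nonzero element of $\mathfrak k$ centralises $\mathfrak s$.

## 3. Deformation to a quadratic moment map

Let $\mathfrak q=\mathfrak s\ominus\mathfrak a$. The map $K\times\mathfrak q\times A\to G$, $(k,Y,a)\mapsto ke^Ya$, is a diffeomorphism [Mo]. Hence
$$
X=K\times_D\mathfrak q,\qquad [k,Y]=ke^YH .
$$

Choose a strictly $R_M^+$-dominant $b\in\mathfrak d$ with the same centraliser in $\mathfrak g$ as $\mathfrak d$. Give
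$$
U=[b,\mathfrak k],\qquad V=[b,\mathfrak s]
$$
the complex structure $\operatorname{ad}b/|\operatorname{ad}b|$. All their weights are then positive on $b$. The group $L=Z_K(\mathfrak d)$ contains $D$. It is connected, being the centraliser of a torus.

Put $\mathfrak c=\mathfrak k_M\ominus\mathfrak d$ and $\mathfrak r=\mathfrak k\ominus\mathfrak k_M=\{x+\theta x:x\in\mathfrak n\}$. Split $\mathfrak r=\mathfrak r_0\oplus\mathfrak r_1$ orthogonally, where $\mathfrak r_0$ is the part centralising $\mathfrak d$. Since $J(x+\theta x)=\theta x-x$, we have
$$
\begin{gathered}
\mathfrak k=\mathfrak l\oplus U,\qquad \mathfrak l=\mathfrak d\oplus\mathfrak r_0,\qquad \mathfrak q=V\oplus J\mathfrak r_0,\\
U=\mathfrak c\oplus\mathfrak r_1,\qquad V=\mathfrak s_M\oplus J\mathfrak r_1 .
\end{gathered}\tag{4}
$$
Also, $[Jr,\zeta]=|\operatorname{ad}\zeta|\,r$ for $r\in\mathfrak r$.

Choose unitary coordinates $v_j$ on $V$ in which $D$ acts by characters $\chi_j$, of weights $a_j\in\mathfrak d$. The $a_j$ span $\mathfrak d$ because $G$ has no compact factors. In particular, $K$ has finite stabilisers on a dense subset of $X$. Put $m(v)=\sum_j|v_j|^2a_j$. For $v\in V$ and $r\in\mathfrak r_0$, define
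$$
\Phi_0[k,v+Jr]=k\big(\lambda+m(v)+r\big),\qquad
\psi_0[k,v+Jr]=k(b+r).\tag{5}
$$

**Lemma 1.** *The maps $p_\lambda$ and $\Phi_0$ are moment maps. If $\Phi$ is a moment map, so is $\Phi+f\Theta_\psi$ for any invariant function $f$ and equivariant map $\psi$.*

*Proof.* The determinant line bundle is associated to the principal $D$-bundle $K\times\mathfrak q\to X$ by a character of weight $2\lambda$. So its invariant Hermitian connections are $d+2i\vartheta$, where $\vartheta$ is a real $K\times D$-invariant one-form taking the value $\langle\lambda,z\rangle$ on the right generator of $z\in\mathfrak d$. The function $\langle\Phi,z\rangle$ is the value of $\vartheta$ on the left generator of $z\in\mathfrak k$.

The maps $p_\lambda$ and $\Phi_0$ come respectively from the forms
$$
B(\lambda+\zeta,g^{-1}dg)\quad(g=ke^Y),
\qquad
\langle\lambda+m(v)+r,k^{-1}dk\rangle+\sum_j\operatorname{Im}(\bar v_j\,dv_j).
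$$
For the last claim, add $f\,(v^\psi,\cdot)$ to $\vartheta$. ∎

The form $d\vartheta$ descends to $X$, and $d\langle\Phi,z\rangle=-d\vartheta(z\cdot x,\,\cdot\,)$. Thus stabilisers are finite on every regular level set. The same argument applies to a smooth family of moment maps, viewed as a map on $X\times[0,1]$.

**Lemma 2.** *For strictly dominant $\xi$, the maps $p_\xi$ and $\psi_0$ are homotopic taming maps. Moreover, $\psi_0$ polarises $\Phi_0$.*

*Proof.* An equivariant map is determined by its values $z(Y)$ at the points $[1,Y]$. Its vector field vanishes at $[1,Y]$ exactly when
$$
z(Y)\in\mathfrak d\quad\text{and}\quad[Y,z(Y)]=0.
$$
We give two homotopies along which these conditions force $Y=0$.

Let $y=\operatorname{ad}Y$, a symmetric operator. The first homotopy is
$$
z_t=\cosh(ty)\,\xi+t^{-1}\sinh(ty)\,\zeta .
$$
It equals $p_\xi$ at $t=1$ and extends smoothly to $\xi+[Y,\zeta]$ at $t=0$. If $yz_t=0$, then
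$$
y\xi+t^{-1}y\tanh(ty)\,\zeta=0 .
$$
Pair this with $\zeta$. We have $\langle y\xi,\zeta\rangle=0$ because $[\xi,\zeta]=0$. The operator $t^{-1}y\tanh(ty)$, which is $y^2$ at $t=0$, is positive semidefinite and has the same kernel as $y$. Hence $y\zeta=0$, and then $y\xi=0$. The first equation gives $Y\in\mathfrak s_M$, and the second gives $Y=0$.

For the second homotopy, write $Y=Y_M+Jr_1+Jr$ according to (4), and take
$$
z_t=(1-t)\big(\xi+|\operatorname{ad}\zeta|(r_1+r)\big)+t(b+r).
$$
If $t<1$, then $z_t\in\mathfrak d$ forces $r=r_1=0$. Then $Y_M$ commutes with the strictly dominant element $(1-t)\xi+tb$, so $Y_M=0$. If $t=1$, we get $r=0$ and $[b,Y]=0$ with $Y\in V$, so again $Y=0$.

Finally,
$$
\langle\Phi_0,\psi_0\rangle=\langle\lambda,b\rangle+\sum_j\langle a_j,b\rangle|v_j|^2+|r|^2
$$
grows quadratically in $Y$, while $|\psi_0|$ grows at most linearly. ∎

**Lemma 3.** *If $\Phi$ is as in the theorem, then $Q_\eta(\Phi,\gamma)=Q_\eta(\Phi_0,\gamma)$ for almost all $\gamma\in C$.*

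*Proof.* By Lemma 2 there is a taming homotopy $\psi_t$ from $\psi_0$ to a map $\psi_1$ that polarises $\Phi$. Put $\Phi_t=(1-t)\Phi_0+t\Phi$ and $\Theta_t=\Theta_{\psi_t}$.

Outside a compact subset of $X$, the function $\langle\Theta_t,\psi_t\rangle=|v^{\psi_t}|^2$ is positive for all $t$. So, for a sufficiently large invariant function $f\geq0$,
$$
\langle\Phi_t+f\Theta_t,\psi_t\rangle/|\psi_t|\to+\infty\quad\text{uniformly in }t .
$$
The three families of moment maps
$$
\Phi_0+tf\Theta_0,\qquad \Phi_t+f\Theta_t,\qquad \Phi+(1-t)f\Theta_1
$$
join $\Phi_0$ to $\Phi$. They are polarised, uniformly in $t$, by $\psi_0$, $\psi_t$ and $\psi_1$ respectively. Hence they are proper maps $X\times[0,1]\to\mathfrak k$.

By Sard's theorem and equivariance, almost every $\gamma\in C$ is a regular value of these three maps and of their restrictions to the ends. For such $\gamma$, the level sets modulo $T$ are compact orbifold cobordisms. Formulas (2) and (3), applied on $X\times[0,1]$, give them $\mathrm{Spin}^c$ structures that induce the reduced structures at their ends. Cobordism invariance of the index finishes the proof. ∎

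## 4. The reduced spaces of the model

### A toric computation

Let $c$ be a regular value of the proper map $m:V\to\mathfrak d$, and put $P=m^{-1}(c)$. We regard $P/D$ as a Kähler quotient of the conjugate space $\bar V$, whose polynomial ring is $\operatorname{Sym}V$. Its tangent space at $v$ is $\bar V/\mathfrak d_{\mathbb C}v$.

**Lemma 4.** *Let $\omega$ be a character of $D$ of weight $\kappa$. Suppose that $c+\kappa=\sum_js_ja_j$ with all $0<s_j<1$. Then the orbifold line bundle $P\times_D\omega$ has holomorphic Euler characteristic $\dim[\omega\otimes\operatorname{Sym}V]^D$.*

*Proof.* Consider the polytope and faces
$$
\Delta=\Big\{(y_j):y_j\ge0,\ \sum_j y_ja_j=c\Big\},\qquad \Delta_j=\Delta\cap\{y_j=0\}.
$$
Use the holomorphic coordinates $z_j=\bar v_j$. The toric orbifold $P/D$ has its standard affine cover, indexed by the vertices $p$ of $\Delta$, by the sets
$$
\{z:z_j\ne0\text{ whenever }p_j\neq0\}/D_{\mathbb C}.
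$$
The algebraic Čech complex of this cover splits over the Laurent monomials $z^n$ with $\omega\prod_j\chi_j^{n_j}=1$.

Fix such an $n$, and let $\mathcal N=\{j:n_j<0\}$. The monomial is regular on the intersection of the charts indexed by a set $\Sigma$ of vertices exactly when $\Sigma\not\subset\Delta_j$ for every $j\in\mathcal N$. By inclusion–exclusion, its contribution to the Euler characteristic is
$$
\begin{aligned}
\sum_{\Sigma\ne\emptyset}(-1)^{|\Sigma|-1}\prod_{j\in\mathcal N}\big(1-\mathbf 1[\Sigma\subset\Delta_j]\big)
&=\sum_{\mathcal I\subset\mathcal N}(-1)^{|\mathcal I|}\,\mathbf 1\Big[\Delta\cap\bigcap_{j\in\mathcal I}\Delta_j\ne\emptyset\Big]\\
&=\chi_{\rm top}(\Delta)-\chi_{\rm top}\Big(\bigcup_{j\in\mathcal N}\Delta_j\Big).
\end{aligned}
$$

The point $x=(n_j+s_j)$ satisfies $\sum x_ja_j=c$, and $x_j<0$ exactly for $j\in\mathcal N$. If $\mathcal N$ is empty, then $x\in\Delta$ and the contribution is $1$.

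Otherwise, move each point of $\Delta$ straight towards $x$ until a coordinate indexed by $\mathcal N$ vanishes. This is a deformation retraction of $\Delta$ onto $\bigcup_{j\in\mathcal N}\Delta_j$, so the contribution is $0$. The total is therefore the number of our monomials with all $n_j\ge0$. ∎

### The spinor bundle

We use three rules for graded equivariant spinor bundles; see [PV, §2]. A minus sign denotes reversal of the grading.

- **(a)** $\Lambda(E\oplus F)=\Lambda E\otimes\Lambda F$, and common spinor factors can be cancelled. Homotopies of complex structures or of splittings do not change the result.
- **(b)** $\Lambda E=(-1)^{\operatorname{rk}E}\Lambda\bar E\otimes\det E$.
- **(c)** If $E$ is complex, then $\Lambda(E\otimes_{\mathbb R}\mathbb C)=\Lambda E\otimes\Lambda\bar E$, where the two factors belong to the real and imaginary parts.

For (c), let $I$ be the complex structure of $E$. The structures $i$ and $I'=I\oplus(-I)$ on $E\oplus iE$ anticommute, so $i\cos t+I'\sin t$ is a homotopy between them.

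Apply (b) to $\mathfrak s_M$ and (c) to $\mathfrak r_1$. Writing $(\mathfrak r_0)_{\mathbb C}=\mathfrak r_0\oplus J\mathfrak r_0$, we get
$$
\mathcal S_o=(-1)^q\,\Lambda\big(U\oplus(\mathfrak r_0)_{\mathbb C}\oplus\bar V\big)\otimes\tilde\sigma,
\qquad \tilde\sigma=\sigma\otimes\det\mathfrak s_M .\tag{6}
$$
The character $\tilde\sigma$ has weight $\lambda+\rho_n-\rho_c$. The bundles $\mathsf TX$ and $\mathcal S$ are associated to $K\times\mathfrak q\to X$ by the $D$-modules $\mathsf T_oX$ and $\mathcal S_o$.

### The index

Conjugating $(T,C)$ in $K$ changes neither side of (1). So assume that $\mathfrak d\subset\mathfrak t$ and $b\in\overline C$. Write $\mathfrak t=\mathfrak d\oplus\mathfrak t_0$ and $\mathfrak r_0=\mathfrak t_0\oplus\mathfrak e$ orthogonally. Then $\mathfrak e=\mathfrak l/\mathfrak t$, and $\mathfrak k/\mathfrak t=U\oplus\mathfrak e$ as complex $T$-modules.

Let $W^1$ be the set of elements $w$ of the Weyl group of $K$ for which $w\mu$ is $L$-dominant, and let $\epsilon(w)$ be the sign of $w$. For $w\in W^1$, let $E_w$ be the irreducible representation of $L$ with highest weight $\eta_w=w\mu-\rho$.

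**Proposition 5.** *For every regular value $\gamma$ of $\Phi_0$ close enough to $\mu$,*
$$
(-1)^qQ_\eta(\Phi_0,\gamma)=\sum_{w\in W^1}\epsilon(w)\dim\big[E_w^*\otimes\tilde\sigma\otimes\operatorname{Sym}V\big]^D.\tag{7}
$$

*Proof.* **Step 1: the level set.** If $\Phi_0[k,Y]=\gamma$, then $k^{-1}\gamma\in\mathfrak l$ by (5). So $k^{-1}\gamma$ is $L$-conjugate to $w\gamma$ for a unique $w\in W^1$. Equivalently, $\dot wk\in L$, where $\dot w\in K$ represents $w$. Put
$$
c_w=(w\gamma)_{\mathfrak d}-\lambda,\qquad P_w=m^{-1}(c_w).
$$
Since $L$ centralises $\mathfrak d$, we obtain $\Phi_0^{-1}(\gamma)=\coprod_{w\in W^1}\dot w^{-1}Z_w$, where
$$
Z_w=\big\{[l,v+Jr]:l\in L,\ v\in P_w,\ r=l^{-1}(w\gamma)_{\mathfrak r_0}\big\}\cong(L\times P_w)/D .
$$
Thus $Z_w/T=(T\backslash L\times P_w)/D$.

Translation by $\dot w$ turns (3) into the same equation on $Z_w$, with the positive roots and $\eta$ replaced by their images under $w$. By rule (b), this equation is
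$$
\mathcal S|_{Z_w}=\epsilon(w)\,\mathcal S_{\rm red}\otimes\Lambda(U\oplus\mathfrak e)\otimes\Lambda\mathfrak t_{\mathbb C}\otimes\mathbb C_{\eta_w}.\tag{8}
$$

**Step 2: the reduced spinor bundle.** Pull back to $L\times P_w$, on which $(h,d)\in T\times D$ acts by $(l,v)\mapsto(hld^{-1},dv)$. Apply $\mathrm{Ad}(l)$ to the first two summands in (6). This is complex linear, and it identifies $\mathsf TX$ with the trivial bundle
$$
U\oplus(\mathfrak r_0)_{\mathbb C}\oplus\bar V .
$$
Now $T$ acts only on the first two summands, and $D$ only on the third. The vector $(u,x+iy,v')$ is the velocity of the curve
$$
t\mapsto[e^{t(u+x)}l,\ v+tv'+J(r+t\,l^{-1}y)].
$$
Therefore
$$
d\Phi_0(u,x+iy,v')=[u+x,w\gamma]+y+dm(v').
$$
Its $\mathfrak d$-component is $dm(v')$, so $c_w$ is a regular value of $m$. We can now read off the three summands of (2).

- The summand $\mathfrak k/\mathfrak t$ is $U\oplus\mathfrak e$.
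- The summand $\mathfrak t_{\mathbb C}$ is $(\mathfrak t_0)_{\mathbb C}\oplus\mathfrak d_{\mathbb C}v$, with its complex structure correct up to homotopy. Indeed, in the complex structure of $\bar V$, the operator $z\mapsto dm(i\,z\cdot v)=2\sum_j|v_j|^2\langle a_j,z\rangle a_j$ is positive definite on $\mathfrak d$.
- The summand $\mathsf T(Z_w/T)$ is $\{x-i[x,w\gamma]:x\in\mathfrak e\}\oplus\bar V/\mathfrak d_{\mathbb C}v$. Its first part is the tangent space of $T\backslash L$.

Shrinking the real part deforms this first part to $i\mathfrak e$, through complements of $\mathfrak e$ in $\mathfrak e\oplus i\mathfrak e$. The automorphism $\operatorname{ad}(w\gamma)$ of $\mathfrak e$ is complex linear. So applying (c) to $\mathfrak e$ and cancelling common factors in (6) and (8) gives
$$
\mathcal S_{\rm red}=(-1)^q\epsilon(w)\,
\big(\Lambda\bar{\mathfrak e}\otimes\mathbb C_{-\eta_w}\big)\otimes
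\big(\Lambda(\bar V/\mathfrak d_{\mathbb C}v)\otimes\tilde\sigma\big).
$$

**Step 3: the index.** Apart from the sign, this is the Dolbeault spinor bundle of a holomorphic line bundle on $(T\backslash L\times P_w)/D$. Identify $T\backslash L$ with $L/T$ by inversion, so that $D$ acts by left translation. The first factor then gives $L/T$ the negative roots as tangent weights, and its line bundle is $L\times_T\mathbb C_{-\eta_w}$. By Borel–Weil–Bott, the cohomology of this bundle is $E_w^*$, in degree zero.

The group $D_0$ acts trivially on $L/T$, so $Z_w/T$ is a finite quotient of $L/T\times P_w/D_0$. By the Künneth formula, its index is $(-1)^q\epsilon(w)$ times the Euler characteristic of $P_w\times_D(E_w^*\otimes\tilde\sigma)$.

Since $D$ is abelian and $\mathfrak d$ is central in $\mathfrak l$, the module $E_w^*\otimes\tilde\sigma$ is a sum of characters of $D$, all of weight
$$
\kappa=\lambda+\rho_n-\rho_c-(w\mu-\rho)_{\mathfrak d}.
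$$
The element $\rho_{\mathfrak d}$ is half the sum of the $\mathfrak d$-weights of $U$. Hence (4) gives $\rho_n-\rho_c+\rho_{\mathfrak d}=\frac12\sum_j a_j$, and so
$$
c_w+\kappa=\tfrac12\sum_ja_j+\big(w(\gamma-\mu)\big)_{\mathfrak d}.
$$
The $a_j$ span $\mathfrak d$, so Lemma 4 applies when $\gamma$ is close to $\mu$. Summing over the characters and over $w$ gives (7). ∎

## 5. Comparison with Blattner's formula

Let $K_0=K\cap M_0$. Blattner's formula holds for discrete series and their limits ([HeS]; see also [KV, Chapters V and XI]). It states that the $K_0$-type of highest weight $\kappa$ occurs in $\pi_0$ with multiplicity
$$
\sum_{w\in W(K_0)}\epsilon(w)\,\mathcal P\big(w(\kappa+\rho_c)-\lambda-\rho_n\big),
$$
where $\mathcal P(\beta)$ is the multiplicity of the weight $\beta$ in $\operatorname{Sym}\mathfrak s_M$.

Write $\Lambda_{-1}=\sum_i(-1)^i\Lambda^i$. By Weyl's character formula, Blattner's formula says that every finite-dimensional $K_0$-module $F$ satisfies
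$$
\dim\operatorname{Hom}_{K_0}(F,\pi_0)=\dim\big[F^*\otimes\Lambda_{-1}\mathfrak c\otimes\tilde\sigma\otimes\operatorname{Sym}\mathfrak s_M\big]^{D_0}.
$$

We have $\pi|_K=\mathrm{Ind}_{K_0Z_M}^K(\pi_0\boxtimes\sigma|_{Z_M})$. Apply Frobenius reciprocity, taking $F$ to be the subspace of $\delta$ on which $Z_M$ acts by $\sigma$. Since $Z_M$ acts trivially on $\mathfrak m$ and $D=D_0Z_M$, we get
$$
\begin{aligned}
[\pi|_K:\delta]&=\dim\big[\delta^*\otimes\Lambda_{-1}\mathfrak c\otimes\tilde\sigma\otimes\operatorname{Sym}\mathfrak s_M\big]^{D}\\
&=\dim\big[\delta^*\otimes\Lambda_{-1}U\otimes\tilde\sigma\otimes\operatorname{Sym}V\big]^{D}.
\end{aligned}
$$
The second equality follows from (4) and the identity $\Lambda_{-1}\mathfrak r_1\otimes\operatorname{Sym}\mathfrak r_1=1$. All multiplicities here are finite, because the weights of $V$ are positive on $b$.

Grouping the terms of Weyl's formula for $\delta$ by cosets of the Weyl group of $L$, and dualising, gives
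$$
\delta^*\otimes\Lambda_{-1}U=\sum_{w\in W^1}\epsilon(w)E_w^*.
$$
This identity holds on $T$, hence on the connected group $L$, hence on $D$. So $[\pi|_K:\delta]$ equals the right side of (7).

By Lemma 3 and Proposition 5,
$$
[\pi|_K:\delta]=(-1)^qQ_\eta(\Phi,\gamma)
$$
for almost all $\gamma$ near $\mu$. Since $\Phi$ is proper, its regular values form an open set on which $Q_\eta(\Phi,\cdot)$ is locally constant. The equality therefore holds at every regular value near $\mu$. This proves the theorem when $G$ has no compact factors. It also shows that $\operatorname{index}(X_\mu)$ does not depend on the nearby regular value chosen.

## 6. Compact factors

In general, pass to a finite cover $G'\times G''$ of $G$, where $G'$ is compact and connected and $G''$ has no compact factors. Mark the components of all data by primes, and use the positive roots of $G'$ given by $R_M^+$. Then
$$
X=G'/T'\times X'',\qquad \mathcal S=\mathcal S'\boxtimes\mathcal S'',\qquad \pi=\pi'\boxtimes\pi'' .
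$$
The fibre of $\mathcal S'$ at $eT'$ is $\Lambda(\mathfrak g'/\mathfrak t')\otimes\mathbb C_{\lambda'-\rho'}$. The representation $\pi'$ is irreducible with highest weight $\lambda'-\rho'$ if $\lambda'$ is regular, and is zero otherwise.

The torus $T'$ fixes each point $(eT',x)$. So the $\mathfrak g'$-component of any equivariant map lies in $\mathfrak t'$ at that point, and contributes nothing to the associated vector field. For a moment map this component is $\lambda'$, half the weight of $T'$ on the determinant line. Thus
$$
\Phi(gT',x)=(g\lambda',\Phi''(x)).
$$
Taming maps and their homotopies therefore pass to $X''$. Polarisation passes too, because $g\lambda'$ is bounded. Hence the theorem holds for $\Phi''$.

The set $\Phi^{-1}(C)$ is empty if $\lambda'$ is singular. Otherwise it is $\{eT'\}\times(\Phi'')^{-1}(C'')$, with generic stabiliser $\mathfrak t'$. So both sides of (1) vanish unless $\mu'=\lambda'$. If $\mu'=\lambda'$, the factor $\Lambda(\mathfrak g'/\mathfrak t')\otimes\mathbb C_{\eta'}$ cancels in (3), and both sides of (1) equal those for $G''$. This completes the proof of the theorem. ∎

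**Remark.** For discrete series and their limits, $L=D=T$. The model reduced space is then a union of toric orbifolds indexed by the Weyl group of $K$, and (7) is Blattner's formula term by term. For the principal series of a split group, $L=K$ and $V=0$. The model reduced space is then a finite quotient of $K/T$, and (7) is Frobenius reciprocity.
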